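\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Differential approximants and critical exponents]
{Differential approximants, harmonic maps to buildings, and critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 41A21, 30E10, 58E20, 82B27}

\begin{document}
\begin{abstract}
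The method of differential approximants estimates the critical point and the critical exponent of a power series by fitting a linear differential equation to its first coefficients. We prove a convergence theorem for these estimates along the diagonal, for functions with finitely many singular points of power-logarithmic type. It applies to algebraic branch points on any sheet if the order of the equation is large. It also applies, already in the lowest orders, to a well separated dominant singularity with arbitrary real exponents.

The equation with coefficients of degree $n$ has $m$ singular points in a very small disc about the critical point, where $1\leq m\leq(\log n)^{O(1)}$, and one of them is within $e^{-cn/m}$ of it. If $m=1$, the usual estimate of the exponent has error at most $e^{-cn}$. The leading coefficient is assumed not to be exponentially smaller than the others. Without this assumption the same conclusions hold after the negligible terms of highest order are deleted.
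\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Suppose that finitely many Taylor coefficients of a function $f$ are known, and that $f$ is expected to behave like $(1-z/z_c)^{-\gamma}$ near some point $z_c$. In 1972 A.~Guttmann and G.~Joyce \cite{GJ} proposed to find $z_c$ and $\gamma$ as follows. One determines an operator
\[
L=\sum_{j=0}^K Q_j(z)\,\theta^j,\qquad \theta=z\frac{d}{dz},
\]
with polynomial coefficients, which annihilates $f$ to the highest order that the data allow. A zero of $Q_K$ is the estimate of $z_c$, and the indicial equation at that zero gives the estimate of $\gamma$. An inhomogeneous term was added by M.~Fisher and H.~Au-Yang \cite{FA} and by D.~Hunter and G.~Baker \cite{HB}. These {\em differential} (or {\em integral}) {\em approximants} have become the standard tool of series analysis in statistical mechanics and enumerative combinatorics; see \cite{Gu}. In practice the polynomials are taken of about the same degree, and approximants with spurious singular points are discarded as defective.

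The confidence in the method is mostly empirical. The rigorous results known to us concern the following situations.
\begin{itemize}
\renewcommand{\labelitemi}{---}
\item
Row sequences, in which the degrees of the $Q_j$ stay fixed (\cite{BL}).
\item
Homogeneous equations of first order. These are Pad\'e approximants to $\theta f/f$, and H.~Stahl's theorem on convergence in capacity applies (\cite{St}).
\item
Algebraic functions whose degree equals the number of unknown polynomials. Here one can use the asymptotics of Hermite--Pad\'e polynomials on a compact Riemann surface (\cite{Nu}, \cite{KPSC}).
\end{itemize}
J.~Nuttall \cite{Nu} predicted that a compact Riemann surface governs Hermite--Pad\'e polynomials in general. The consequences for the domain of convergence of integral approximants are discussed in \cite{St88} and \cite{BOV}. Such asymptotics describe the polynomials at generic points. They give no rate for the estimates of $z_c$ and $\gamma$, which depend on the polynomials at an exponentially small distance from a branch point. We are not aware of an earlier convergence theorem for these estimates along the diagonal outside the cases above. The purpose of this paper is to prove one.

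\subsection{Summary of results}

\begin{definition}
A germ $f$, holomorphic at $0$, is {\em of regular type} if there is a finite set $\A\subset\PP^1$, containing $0$ and $\infty$, with two properties. First, $f$ continues meromorphically along every path in $\PP^1\setminus\A$. Second, if $t$ is a local coordinate at a point of $\A$, then every branch of $f$ near that point is a quotient of two finite sums of terms $t^\alpha(\log t)^ju(t)$, with $\alpha\in\R$, $j\in\Z_{\geq0}$ and $u$ holomorphic.
\end{definition}

Fix an order $K\geq1$ and an integer $s\geq0$. Put $r=K+1$ in the homogeneous case, where $P=0$ below, and $r=K+2$ in the inhomogeneous case. An {\em approximant of degree $n$} is a non-zero collection of polynomials $Q_0,\dots,Q_K,P$ of degree at most $n$ such that
\begin{equation}\label{approx}
Lf+P=O(z^{rn-s}).
\end{equation}
Approximants exist for every $n$. The constant $s$ allows the degrees of the polynomials to differ by bounded amounts. We assume throughout that $f$ is of regular type and satisfies no exact equation $Lf+P=0$ of the kind considered.

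Let $z_c\in\A\setminus\{0,\infty\}$. We assume that the continuation of $f$ along some path to $z_c$ has the form
\begin{equation}\label{local}
f=a_0(z)+\sum_{j=1}^{d-1}t^{-\gamma_j}a_j(z),\qquad t=1-z/z_c,\quad d\geq2 .
\end{equation}
Here the $a_j$ are holomorphic at $z_c$, $a_j(z_c)\neq0$ for $j\geq1$, and the $\gamma_j\in\R\setminus\Z$ are distinct modulo $\Z$. Let $\gamma$ be any one of the $\gamma_j$. We consider two situations.

\begin{itemize}
\item[(I)] For some integer $p$, every branch of $f$ near $z_c$ is meromorphic in $t^{1/p}$. The order satisfies $K\geq K_0$, where $K_0$ depends only on $\A$, $p$ and the path.
\item[(II)] The disc $|z|<R|z_c|$ meets $\A$ only at $0$ and $z_c$. The $a_j$ are holomorphic in this disc, and \eqref{local} represents the germ $f$ itself. Moreover $r>d$ and $R\geq R_0$, where $R_0$ depends only on $r$.
\end{itemize}
The constants $K_0$ and $R_0$ are chosen in Lemma \ref{gain}.

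Write $\|Q\|$ for the maximum of $|Q|$ on $|z|=|z_c|$. An approximant is {\em degenerate} if $\|Q_K\|<e^{-n}\max(\|Q_0\|,\dots,\|Q_K\|,\|P\|)$. Finally, fix $0<\beta<1$ and put $\delta_n=\exp(-n^\beta)$.

\begin{theorem}\label{t1}
Assume {\rm(I)} or {\rm(II)}. There are constants $B,c,C>0$ such that, for all large $n$, every non-degenerate approximant of degree $n$ has the following properties.

{\rm a)} The number $m$ of zeros of $Q_K$ in the disc $|t|<\delta_n$ satisfies $1\leq m\leq(\log n)^B$. The zero $z_n$ nearest to $z_c$ satisfies
\[
|z_n-z_c|\leq e^{-cn/m}.
\]

{\rm b)} If $m=1$, then the usual estimate of the exponent,
\[
\gamma^{(n)}=1-K+\frac{Q_{K-1}(z_n)}{z_nQ_K'(z_n)},
\]
satisfies $|\gamma^{(n)}-\gamma|\leq e^{-cn}$.

{\rm c)} For any $m$, let $w$ be a point of the circle $|z-z_n|=\delta_n|z_c|$ at which $|Q_K|$ is largest. Then the polynomial
\[
I(\kappa)=(z-z_n)^{-\kappa}L\bigl[(z-z_n)^\kappa\bigr]\Big|_{z=w}
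\]
has a root within $C\delta_n^{1/K}$ of $-\gamma$.
\end{theorem}

Thus both estimates converge geometrically along the approximants with $m=1$. Part c) replaces the indicial equation when there is a cluster of singular points, as there is for confluent singularities. The next theorem deals with degenerate approximants.

\begin{theorem}\label{t2}
Assume {\rm(I)} or {\rm(II)}. There is an integer $k$, $1\leq k\leq K$, independent of $n$, such that Theorem \ref{t1} holds for all approximants, degenerate or not, with $K$ replaced by $k$ and $L$ by $\sum_{j\leq k}Q_j\theta^j$. One can take $k=K$ in each of the following cases.

{\rm a)} Condition {\rm(II)} holds, $r=d+1$ and $a_0\not\equiv0$.

{\rm b)} The approximants are homogeneous, and the functions $\theta^jg$ are algebraically independent over $\C(z)$, where $0\leq j\leq K$ and $g$ runs over a basis of the $\C$-span of the branches of $f$.
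\end{theorem}

For $f=a_0+t^{-\gamma}a_1$, case a) covers the homogeneous approximants of second order and the inhomogeneous ones of first order. An example for (I) is the generating function $1-1/G$ of first returns of the simple random walk on $\Z^3$. Here the lattice Green function $G$ satisfies a Fuchsian equation with real exponents, whose monodromy at $z_c=1$ has order two \cite{Jo}.

The theorems leave some questions open. We do not prove that $m$ is bounded, or that $m=1$ for most $n$. So for the full sequence our bound for $|z_n-z_c|$ is $\exp(-cn/\log^Bn)$ and not a geometric one. We do not know whether $k<K$ is ever needed. Functions with a natural boundary are not treated.

The proof uses a filtration, depending on $z$, that records which linear forms in the polynomials are exponentially small. In Section \ref{s:harm} we construct it as a harmonic map to a building. Harmonic maps to buildings go back to M.~Gromov and R.~Schoen \cite{GS}, and the passage from such a map to a spectral curve is standard (see \cite{DM}). Their use for exponential asymptotics is due to L.~Katzarkov, A.~Noll, P.~Pandit and C.~Simpson \cite{KNPS}, in the WKB problem. Our spectral curve plays the role of Nuttall's surface. In Section \ref{s:asym} we show that the filtration describes the approximants up to factors $\exp(\log^Bn)$, down to a distance $n^{-2r}$ from $z_c$. In Section \ref{s:levels} we show that the remainder is exponentially smaller than the coefficients there. The theorems are proved in Section \ref{s:final}.

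Since $\theta$ is invariant under scaling, we assume from now on that $z_c=1$.

\section{Level functions and harmonic maps}\label{s:harm}

\subsection{The space of level functions}

Let $\widetilde X$ be the universal cover of $X=\PP^1\setminus\A$, and let $\Gamma$ be its group of deck transformations. We regard $f$ as a meromorphic function on $\widetilde X$. Let $\K$ be the field generated over $\C(z)$ by the functions $\theta^j(f\circ\sigma)$, $0\leq j\leq K$, $\sigma\in\Gamma$. Put $V=\K^r$, with standard basis $\ep_0,\dots,\ep_{r-1}$, and
\[
F=(f,\theta f,\dots,\theta^Kf)\quad\text{or}\quad F=(f,\theta f,\dots,\theta^Kf,1).
\]
An approximant is a row $Q=(Q_0,\dots,Q_{r-1})$ with $Q\cdot F=O(z^{rn-s})$. In the inhomogeneous case $Q_{r-1}=P$.

Near a point $a\in\PP^1$ with local coordinate $t$ we use the variable $\zeta=x+iy=-\log t$. For $a=0$ we take $t=z$ and the sheet on which $f$ is the given germ. For $a=1$ we take $t=1-z$ and the sheet on which \eqref{local} holds. Since $f$ is of regular type, every non-zero $u\in\K$ satisfies
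\begin{equation}\label{moderate}
e^{-Cx}\leq|u|\leq e^{Cx}\qquad\text{for $|y|\leq3x$ and $x$ large.}
\end{equation}
In particular, $u$ is meromorphic at $a$ if it is single-valued near $a$.

A subspace of $V$ that is invariant under some deck transformations has a basis fixed by them, namely its reduced echelon basis. It follows that {\em the vectors $F\circ\sigma$ span $V$}. Otherwise they would be annihilated by a row of rational functions, and $f$ would satisfy an exact equation.

\begin{definition}
A {\em level function} is a function $\ell:V\setminus\{0\}\to\R$ of the form
\[
\ell\Bigl(\sum c_ie_i\Bigr)=\max\{\lambda_i:\ c_i\neq0\},
\]
where $e_1,\dots,e_r$ is a basis of $V$ over $\K$ and $\sum\lambda_i=0$. The basis is said to be {\em adapted} to $\ell$, and the numbers $\lambda_i$ are the {\em levels} of $\ell$.
\end{definition}

Any two level functions have a common adapted basis. Their distance is the Euclidean distance between the two vectors of levels in such a basis. The resulting space $\B$ is the Euclidean cone over the Tits building of $V$, with the zero function $O$ as vertex. It is a complete CAT(0) space and a Euclidean building in the sense of \cite{KL}. Its apartments consist of the level functions adapted to a given basis.

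Computing in an apartment, we see that $\ell\mapsto\ell(v)$ is convex and that
\begin{equation}\label{lip}
|\ell(v)-\ell'(v)|\leq\sqrt{1-1/r}\,\dist(\ell,\ell'),\qquad \dist(\ell,O)\leq r\max\ell .
\end{equation}
Hence the subspace $\{\ell\leq c\}$ does not change under a small perturbation of $\ell$, unless $c$ is a level.

\subsection{The harmonic map}

A map $h:\widetilde X\to\B$ is {\em equivariant} if $h_{\sigma z}(v)=h_z(v\circ\sigma)$ for all $\sigma\in\Gamma$. Then $h_z(v)$ depends only on the underlying point of $X$ and on the germ of $v$. We use two known results.
\begin{itemize}
\renewcommand{\labelitemi}{---}
\item
The energy $\int|\nabla h|^2$ of maps to a complete CAT(0) space is convex under pointwise geodesic interpolation and lower semicontinuous in $L^2$. A locally energy minimizing map is locally Lipschitz (\cite{KS}, Sections 1.6, 2.2 and 2.4).
\item
For a locally energy minimizing map from a surface to a Euclidean building, which need not be locally finite, there is a closed set $Z$ of Hausdorff dimension $0$ such that every point outside $Z$ has a neighborhood that is mapped into one apartment (\cite{BDM}, Theorem 1.1).
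\end{itemize}

For small $\epsilon>0$ and an equivariant map $h$ of locally finite energy, put
\[
\E_\epsilon(h)=\int_{X\cap\{|z|>\epsilon\}}|\nabla h|^2
+2r\int_{|z|=\epsilon}h_z(F)\,|dy|+2\pi r(r-1)\log\frac1\epsilon .
\]
When $\epsilon$ decreases, $\E_\epsilon$ changes by the integral over an annulus of
\begin{equation}\label{density}
\bigl(|\nabla h|^2+2r\,\partial_xh(F)+r(r-1)\bigr)\,dx\,dy .
\end{equation}
This density is non-negative by \eqref{lip}. Hence $\E=\lim_{\epsilon\to0}\E_\epsilon=\sup_\epsilon\E_\epsilon$ is well defined and convex.

\begin{proposition}\label{exist}
The functional $\E$ attains a finite minimum. There is a minimizer $h$ that is fixed by every isometry of $\B$ which commutes with $\Gamma$ and preserves the function $\ell\mapsto\ell(F)$.
\end{proposition}
\begin{proof}
Let $\xi\in\B$ be equal to $1-r$ on $\K F$ and to $1$ elsewhere. Fix a small $\rho_0$. Put $h^0=\log(\rho_0/|z|)\,\xi$ on the chosen sheet over $|z|<\rho_0$, extend it equivariantly, and put $h^0=O$ elsewhere. The density \eqref{density} vanishes for $h^0$ near $0$, so $\E(h^0)<\infty$.

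Fix $\epsilon$ and let $E$ be the first term of $\E_\epsilon(h)$. Choose a basis of $V$ of the form $F\circ\sigma_i$. The function $u(z)=h_z(F)$ on $\widetilde X$ satisfies $|\nabla u|\leq|\nabla h|$ and $\max h_z=\max_iu(\sigma_iz)$. The part of $\widetilde X$ over $|z|>\epsilon$ is connected, so the Poincar\'e and trace inequalities give
\[
\int_{|z|=\epsilon}\bigl(\max h_z-h_z(F)\bigr)|dy|\leq C\sqrt E .
\]
By \eqref{lip},
\[
\E_\epsilon(h)\geq E-C\sqrt E+2\int_{|z|=\epsilon}\dist(h,O)\,|dy| .
\]
So on the set $\{\E\leq\E(h^0)\}$ the energy outside each disc about $0$ is bounded, and $\dist(h,O)$ is bounded in $L^2$ on each compact subset of $X$.

Choose a positive weight on $X$ that decays so fast near $\A$ that this set is bounded in the weighted $L^2$ space of equivariant maps. That space is complete and CAT(0). The sublevel sets of $\E$ are convex. They are closed, because the energy is lower semicontinuous and the boundary term is continuous under weak $W^{1,2}$ convergence of $h(F)$. In a complete CAT(0) space, a decreasing sequence of non-empty bounded closed convex sets has non-empty intersection, and each such set contains its unique circumcenter (see \cite{Ba}). Thus minimizers exist, and we take the circumcenter of the set of minimizers.
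\end{proof}

We fix this $h$. It minimizes the energy on small discs in $X$, so both results quoted above apply.

\subsection{The spectral curve}

Put $(\xi_1,\dots,\xi_r)=(1-r,1,\dots,1)$ at the point $a=0$, and $\xi_i=0$ at all other points.

\begin{lemma}\label{spectral}
There is a connected compact Riemann surface $\Sigma$, $r$-sheeted over $\PP^1$, and a function $\lambda$ on $\Sigma$, harmonic off the fiber over $0$, such that the levels of $h_z$ are the values of $\lambda$ over $z$. The differentials of $\lambda$ on different sheets are not identically equal. Near any point $a$ the levels are $\re\varphi_i(\zeta)$, where
\begin{equation}\label{puiseux}
\varphi_i(\zeta)=\xi_i\zeta+\lambda_i^*+O(e^{-x/r}),\qquad\lambda_i^*\in\R,
\end{equation}
and the remainder is a convergent power series in $e^{-\zeta/q}$, $q=r!$.
\end{lemma}
\begin{proof}
Near a point outside $Z$ the levels are harmonic functions $\lambda_i=\re\varphi_i$, defined up to order. The symmetric functions of the forms $d\varphi_i$ are holomorphic on $X\setminus Z$. They are locally bounded on $X$, because $h$ is locally Lipschitz. By Painlev\'e's theorem they extend across $Z$.

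Let $a\in\A$ and differentiate with respect to $\zeta$. If $a\neq0$, then $\sum|\varphi_i'|^2$ is integrable on the half-cylinder, since the energy is finite. If $a=0$, number the levels at almost every point so that $\partial_xh(F)=\re\varphi_1'$. Since $\sum\varphi_i'=0$, the density \eqref{density} equals $\sum|\varphi_i'-\xi_i|^2$, which is therefore integrable. In both cases the subharmonic function $\max|\varphi_i'|$ is bounded. So the symmetric functions of the $\varphi'_i$ are holomorphic at $t=0$, and their values there are those of the $\xi_i$.

Thus the $d\varphi_i/dz$ are the roots of a polynomial over $\C(z)$. On the Riemann surface of each irreducible factor, $d\varphi$ is a meromorphic form whose poles are exactly the points over $0$. Its residues are negative, except at the point that corresponds to the simple root $\xi_1$. By the residue theorem every factor must contain this point. So the polynomial is irreducible, and we let $\Sigma$ be its Riemann surface.

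The levels now define a function $\lambda$ on the sheets of $\Sigma$ outside $Z$, with $d\lambda=\re d\varphi$. It extends across $Z$, since $Z$ does not disconnect a disc. Formula \eqref{puiseux} is the Puiseux expansion.
\end{proof}

\begin{lemma}\label{central}
For each $a\in\PP^1$ there is a basis $b_1,\dots,b_r$ of $V$ whose entries are meromorphic at $a$, with $b_1=F$ if $a=0$, such that
\[
|h_\zeta(v)-\ell_\zeta(v)|\leq Ce^{-x/r}\qquad\text{for all $v$ and large $x$.}
\]
Here $\ell_\zeta$ is adapted to this basis and has levels $\xi_ix+\lambda_i^*$.
\end{lemma}
\begin{proof}
Let $a\neq0$. Then $|\nabla h|\leq Ce^{-x/r}$, so $h_\zeta$ converges at this rate to a point of $\B$ fixed by the local monodromy. The flag of the limit is invariant. So it has an adapted basis of single-valued, hence meromorphic, vectors.

Let $a=0$. For large $x$ the lowest level is simple, so the corresponding line is constant. This line is $\K F$, since otherwise the density \eqref{density} would tend to a positive constant. For $x\geq x_1$ with $x_1$ large, $h_\zeta-(x-x_1)\xi$ is again a level function, with the same flag. We apply the first argument to it.
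\end{proof}

\subsection{Adapted frames}

The {\em walls} are the curves on which two levels coincide, and the {\em chambers} of a domain are the components of their complement. The flag of $h$ and the order of the levels are constant in a chamber.

Near a point $a$, for $i\neq j$, there are two possibilities by \eqref{puiseux}. Either $\lambda_i-\lambda_j$ is bounded away from $0$, and we put $\alpha_{ij}=0$, or
\[
\varphi_i-\varphi_j=c_{ij}e^{-\alpha_{ij}\zeta}(1+o(1)),\qquad c_{ij}\neq0,\quad\alpha_{ij}\geq1/r .
\]
We also put $\alpha_{ii}=\infty$. For large $x$ the walls are therefore disjoint analytic arcs, asymptotic to horizontal lines. The asymptotes that belong to the pair $i,j$ are spaced by $\pi/\alpha_{ij}$.

Choose numbers $\dots<y_0<y_1<\cdots$, invariant as a set under the shift by $2\pi q$, and a small $\eta>0$. Define the {\em strips} and the {\em bands} by
\[
\Pi_\nu=\{x>x_0,\ y_\nu-3\eta<y<y_{\nu+1}+3\eta\},\qquad
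\Pi_\nu'=\Pi_{\nu-1}\cap\Pi_\nu .
\]
We make the choice so that no closed band contains an asymptote, and no strip contains two asymptotes of the same pair. For $x_0$ large we then have
\begin{equation}\label{gap}
|\lambda_i-\lambda_j|\geq c\,e^{-\alpha_{ij}x}\qquad\text{in every band.}
\end{equation}

A {\em chart} is a connected open set, together with a numbering of the sheets of $\Sigma$ over it and a basis $e_1,\dots,e_r$ of $V$, called its {\em frame}. We require the frame to be adapted to $h_z$ with $h_z(e_i)=\lambda_i(z)$ throughout the set, and its matrix to be holomorphic and invertible there.

\begin{lemma}\label{frames}
There is a finite set $S\supset\A$ such that $\PP^1\setminus S$ is covered by finitely many charts. Near each $a\in S$ the charts are the strips $\Pi_\nu$, and the system of their frames $e^\nu$ is invariant under $\zeta\mapsto\zeta+2\pi iq$.
\end{lemma}
\begin{proof}
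Consider a strip. A vertical segment that avoids $Z$ passes through all its chambers $D_0,D_1,\dots$ in turn. Let $G_l\subset GL_r(\K)$ be the group of matrices that are triangular for the order of the levels in $D_l$. The bases adapted in $D_l$ form one orbit of $G_l$.

Suppose that $e$ is adapted in $D_0,\dots,D_l$. The segment crosses the next wall outside $Z$, so there is a basis $e'$ adapted in $D_l$ and $D_{l+1}$. Write $e'=Me$ with $M\in G_l$. Each pair of levels changes order at most once along the segment. So each root subgroup of $G_l$ lies either in $G_{l+1}$ or in all of $G_0,\dots,G_l$. The unipotent triangular group is the product of its root subgroups in any order. Hence $M=M'M''$, with $M'\in G_l\cap G_{l+1}$ and $M''\in G_0\cap\dots\cap G_l$. The basis $M''e=(M')^{-1}e'$ is adapted in $D_0,\dots,D_{l+1}$.

By induction and continuity we obtain a basis adapted in the whole strip. By \eqref{moderate} its matrix is holomorphic and invertible for large $x$. We choose the frames over one period and extend them by equivariance.

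Do this at the points of $\A$, at the zeros of the discriminant of the forms $d\varphi_i$, and at the points where distinct walls meet. These points are finite in number. Every other point has a neighborhood with at most two chambers, where the same argument applies. Finitely many such neighborhoods cover the remaining compact set. Finally, add to $S$ the finitely many points at which their frames have a pole or degenerate. At these points we use the frame already chosen on all strips.
\end{proof}

In a chart, $h_z(v)$ is a maximum of some of the harmonic functions $\lambda_i$. Isolated points are removable, so {\em $h_z(v)$ is subharmonic on $\widetilde X$ for every $v$}.

\section{Asymptotics of the approximants}\label{s:asym}

In this section and in Section \ref{s:final}, constants are independent of $n$ and of the approximant $Q$. Given a chart, put
\[
Y_i=z^{-n}(Q\cdot e_i)\,e^{-n\varphi_i},\qquad \psi=\max_i\log|Y_i| .
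\]
The function $\psi$ is subharmonic, and for $v=\sum c_ie_i$ we have
\begin{equation}\label{basic}
|z^{-n}Q\cdot v|\leq e^{\psi+nh_z(v)}\sum|c_i| .
\end{equation}
Thus the functions $\psi$ of two charts differ by $O(1)$ on compact subsets of the overlap. For adjacent strips they differ by $O(x)$.

Let $X_0$ be the complement of small disjoint open discs about the points of $S$. Cover $X_0$ by finitely many compact subsets of charts, and normalize $Q$ so that the largest value of $\psi$ on these subsets is $0$. Put $x_n=2r\log n$.

\subsection{Upper bounds}

\begin{lemma}\label{upper}
Near every $a\in S$ we have $\psi\leq C\log^3n$ for $x\leq x_n$.
\end{lemma}
\begin{proof}
Let $\psi^\nu$ belong to $\Pi_\nu$. Choose $\Lambda=O(\log n)$ with $|\psi^\nu-\psi^{\nu+1}|<\Lambda$ for $x\leq x_n$. Let $\chi_\nu(y)\in[0,1]$ be smooth, equal to $1$ on $[y_\nu,y_{\nu+1}]$ and to $0$ near the edges of $\Pi_\nu$, and chosen periodically. Put
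\[
\Psi=\max_\nu\,(\psi^\nu+\Lambda\chi_\nu),\qquad M(x)=\max_y\Psi(x+iy).
\]
Near an edge of $\Pi_\nu$ the term with index $\nu$ is smaller than a neighboring term. So $\Psi+C\Lambda x^2$ is subharmonic. It is periodic in $y$, and hence $M(x)+C\Lambda x^2$ is convex.

Let $b_i$ be the basis of Lemma \ref{central}. The functions $z^{-n}(Q\cdot b_i)\,t^{n\xi_i}$ have poles of bounded order at $t=0$. For $a=\infty$ this is the bound on the degree of $Q$. For $a=0$ and $i=1$ it is \eqref{approx}, and in the other cases it is clear. So
\[
\psi^*=\max_i\bigl(\log|z^{-n}Q\cdot b_i|-n(\xi_ix+\lambda_i^*)\bigr)
\]
becomes subharmonic in the whole disc after subtracting $Cx$.

For $x_n-1\leq x\leq x_n$ the functions $h_\zeta$ and $\ell_\zeta$ differ by less than $1/n$. By \eqref{moderate}, \eqref{basic}, and the analogue of \eqref{basic} for $\ell_\zeta$, we have $\psi^*=\Psi+O(\log n)$ there. The maximum principle gives $M(x_n)\leq M(x_n-1)+C\log n$. By convexity, the slope of $M(x)+C\Lambda x^2$ is at most $C\log^2n$ for $x\leq x_n-1$. Since $M\leq C\log n$ on the boundary of $X_0$, the lemma follows.
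\end{proof}

\subsection{Lower bounds at ordinary points}

\begin{lemma}\label{lower}
Let $v\in V\setminus\{0\}$ and let $D\subset\widetilde X$ be a disc. Then for large $n$
\[
\sup_D\,|z^{-n}Q\cdot v|\,e^{-nh_z(v)}\geq\exp(-C\log^3n).
\]
\end{lemma}
\begin{proof}
By our normalization, one of the functions $Y_i$ has modulus $1$ at some point of a fixed compact subset of its chart. By Lemma \ref{upper} and the two-constants theorem, its supremum over any prescribed disc in that chart is at least $\exp(-C\log^3n)$.

Take a small closed disc that lies in two charts and meets no wall. The two frames differ by a triangular matrix. So the two functions $Y_i$ that belong to the same sheet agree on this disc, up to a factor bounded from above and below and an error $O(e^{-cn})$. The lower bound thus passes from one chart to the other. Since $\Sigma$ is connected, after finitely many steps it holds for every chart and every sheet.

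Finally, shrink $D$ so that it lies in a chart, meets no wall, and the non-zero coefficients of $v$ have no zeros or poles in it. One term of the expansion of $Q\cdot v$ then dominates.
\end{proof}

\subsection{Lower bounds near the critical point}

Let $h_*\in\B$ be the limit of $h$ at the point $a=1$. The difficulty here is that walls may end at this point. Levels that are well separated at a fixed distance from it come within $1/n$ of each other, at several different scales.

\begin{proposition}\label{near}
For each $v\in V\setminus\{0\}$ there is a $B$ such that, for large $n$,
\[
|Q\cdot v|\geq\exp\bigl(nh_*(v)-\log^Bn\bigr)
\]
at some point of the band $\Pi'_0$ with $x_n-2\leq x\leq x_n$.
\end{proposition}
\begin{proof}
In $\Pi_0'$ we have $h(v)=\lambda_i$ for a fixed index $i$. Put $Y=z^{-n}(Q\cdot v)e^{-n\varphi_i}$ and $E=\log^4n$. After increasing $x_0$, the function $Y$ is holomorphic in $\Pi'_0$, and $|Y|\leq e^{E-1}$ for $x\leq x_n$. Let $D(x)$ be the disc of radius $\eta$ about $x+iy_0$, and put
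\[
N(x)=E-\log\sup_{D(x)}|Y| .
\]
We call $x$, which may depend on $n$, {\em good} if $N(x)$ is bounded by a power of $\log n$. A fixed $x$ is good by Lemma \ref{lower}. By Lemma \ref{central}, and since $z^n$ is bounded from above and below where $|t|=O(n^{-2r})$, it suffices to show that $x_n-1$ is good. We move to the right by steps of two kinds.

{\em Short steps.} The three circles theorem with radii $\eta,\frac32\eta,2\eta$ gives $N(x')\leq CN(x)$ for $|x'-x|\leq\eta/2$. So if $x$ is good, then $x+O(\log\log n)$ is good.

{\em Long steps.} Let $\alpha>\alpha'$ be consecutive elements of the set $\{0\}\cup\{\alpha_{ij}:1\leq j\leq r\}$. Let $x'$ be good, with $ne^{-\alpha x'}\leq1$. We claim that if $B'$ is large enough, then every $x''$ with
\[
x'\leq x''\leq x_n-1,\qquad ne^{-\alpha'x''}\geq\log^{B'}n
\]
is good. To prove this we continue $Y$, up to a negligible error, to the trapezoid
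\[
\Omega=\{x'-1<x<x''+1,\ |y-y_0|<x\}.
\]
Put $J=\{j:\alpha_{ij}\geq\alpha\}$. In $\Omega$ we have $n|\lambda_j-\lambda_i|\leq C$ for $j\in J$. By \eqref{gap}, in the bands we have $n|\lambda_j-\lambda_i|\geq c\log^{B'}n$ for $j\notin J$.

Let $v^0$ be the sum of the components of $v$ with indices in $J$, in the frame $e^0$. Moving away from $\nu=0$ in both directions, let $v^{\nu\pm1}$ be the sum of the components of $v^\nu$ with indices in $J$, in the frame $e^{\nu\pm1}$. In the common band the level of $v^\nu$ is at most $\max_{j\in J}\lambda_j$. So every discarded component has level at most $\lambda_i-cn^{-1}\log^{B'}n$ there.

The coefficients of $v^\nu$ are obtained by applying $|\nu|$ transition matrices. Up to shifts by multiples of $2\pi iq$ there are only finitely many such matrices. By \eqref{moderate}, these coefficients and the discarded ones are at most $e^{Cx(|\nu|+1)}\leq\exp(C\log^2n)$ in $\Pi_\nu\cap\Omega$.

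Put $Y^\nu=z^{-n}(Q\cdot v^\nu)e^{-n\varphi_i}$. By Lemma \ref{upper}, $|Y^\nu|\leq e^{E-1}$ in $\Pi_\nu\cap\Omega$. The differences $Y^{\nu}-Y^{\nu-1}$ and $Y^0-Y$ are at most $\exp(E-c\log^{B'}n)$ in the respective bands. Glue the $Y^\nu$ by a partition of unity in $y$, and subtract the Cauchy transform over $\Omega$ of the $\bar\partial$-derivative of the result. For $B'>4$ we obtain a holomorphic function $\widehat Y$ on $\Omega$ with
\[
|\widehat Y|\leq e^E,\qquad|\widehat Y-Y|\leq\exp(-c'\log^{B'}n)\quad\text{in }\Pi_0'\cap\Omega .
\]

Define $\widehat N$ from $\widehat Y$ as $N$ was defined from $Y$. The discs $D(x')$ and $D(x'')$ can be joined by a chain of $O(\log\log n)$ discs centered on $y=y_0$, whose radii are comparable to their distances from $\partial\Omega$. The three circles theorem along this chain gives
\[
\widehat N(x'')\leq(\log n)^C\,\widehat N(x'),
\]
with $C$ independent of $B'$. For $B'$ large the difference between $\widehat Y$ and $Y$ is negligible at both ends. This proves the claim.

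Now start at a fixed $x'$ with $\alpha=\infty$. If $\alpha'>0$, a long step takes us to $(\log n-B'\log\log n)/\alpha'$, and a short step from there to $(\log n)/\alpha'\leq r\log n$. Repeat with $\alpha'$ in place of $\alpha$. After at most $r$ rounds we have $\alpha'=0$, and a last long step takes us to $x_n-1$.
\end{proof}

\section{Levels at the critical point}\label{s:levels}

Put
\[
u_j(z)=h_z(\ep_j)+\log|z|,\qquad T_j=\max_{|z|=1}u_j,\qquad T=\max_jT_j .
\]
Each $u_j$ is subharmonic on $\C$, continuous outside $0$, and at most $\log|z|+O(1)$ at infinity. Hence $u_j\leq T_j+\log^+|z|$, and therefore
\begin{equation}\label{growth}
h_z(v)+\log|z|\leq T+\log^+|z|\qquad\text{for all }v .
\end{equation}
Lemma \ref{upper}, formula \eqref{basic} and the maximum principle bound $\|Q_j\|$ from above. Lemma \ref{lower} and the inequality $|Q_j(z)|\leq\|Q_j\|\max(1,|z|)^n$ bound it from below. Together they give
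\begin{equation}\label{norms}
\lim_{n\to\infty}\frac1n\log\|Q_j\|=T_j .
\end{equation}
We write
\[
\mu_j=h_*(\ep_j)=u_j(1),\qquad\mu=\max_j\mu_j,\qquad\mu_F=h_*(F).
\]
In this section we keep track of the dependence of the constants on $r$. Fix $\rho_1\leq1/4$ such that the disc $|t|\leq2\rho_1$ meets $\A$ only at $z=1$. In case (II) we take $\rho_1=1/4$.

\subsection{Levels of the coefficients}

\begin{lemma}\label{dip}
Put $\alpha=1/(4p)$ in case {\rm(I)} and $\alpha=1/r$ in case {\rm(II)}. Then $\mu_j\geq T_j-\Delta$ for all $j$, where
\[
\Delta=C_0+\alpha^{-1}\log(r^2/\alpha)
\]
and $C_0$ depends only on $\rho_1$.
\end{lemma}
\begin{proof}
Let $G=\max_i|\varphi'_i(\zeta)|$. It bounds the gradient of $h(v)$ in the variable $\zeta$, for every $v$. The function $\log G$ is subharmonic in $0<|t|<2\rho_1$.

We first show that $G=O(|t|^\alpha)$. In case (II) this is \eqref{puiseux}. In case (I), let $\alpha_0$ be the smallest exponent that occurs in the remainders in \eqref{puiseux}. Let $\kappa>0$ be the largest modulus of a coefficient of $e^{-\alpha_0\zeta}$, attained for $\varphi_i$. Then $G=(\alpha_0\kappa+o(1))e^{-\alpha_0x}$. On some horizontal line we have $\lambda_i=\lambda_i^*-(\kappa+o(1))e^{-\alpha_0x}$. Let $v$ be the $i$-th vector of the frame of a strip containing this line.

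The $p$-th power of the local monodromy acts trivially on $\K$. So $h(v)$ is a subharmonic function of $t^{1/p}$, with value $\lambda^*_i$ at the center. On the circle $\re\zeta=x$ it is at most
\[
\lambda_i^*-\kappa e^{-\alpha_0x}\bigl(1-\pi p\alpha_0+o(1)\bigr).
\]
The maximum principle gives $\alpha_0\geq1/(\pi p)>\alpha$.

Next let $s_l$ be the sum of the $l$ largest levels, $l<r$. The function $s_l+l\log|z|$ is subharmonic on $\C$ and equals $l\log|z|+O(1)$ at infinity. Its gradient is thus given by the Cauchy transform of a measure of mass $l$, and $\int_{|z|\leq2}|\nabla s_l|\leq Cl$ with an absolute constant. The levels are differences of the $s_l$, so $\sum_i\int_{|z|\leq2}|\nabla\lambda_i|\leq Cr^2$. The mean value inequality gives $G\leq C_1r^2$ on $|t|=\rho_1$, where $C_1$ depends only on $\rho_1$. By the maximum principle for $\log G-\alpha\log|t|$,
\[
G\leq C_1r^2(|t|/\rho_1)^\alpha\qquad\text{for }|t|\leq\rho_1 .
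\]

Define $\rho$ by $(\rho/\rho_1)^\alpha=\alpha/r^2$. Integrating the last inequality along radii, we get $u_j\leq\mu_j+C_1+1$ for $|t|\leq\rho$. The function $u_j-\log|t|$ is subharmonic outside this disc, including at infinity. Hence $T_j\leq\mu_j+C_1+1+\log(2/\rho)$.
\end{proof}

\subsection{The level of the remainder}

\begin{lemma}\label{gain}
If $K_0$, respectively $R_0$, is large enough, then
\[
\mu_F<T-2\Delta-2 .
\]
\end{lemma}
\begin{proof}
Put $u(z)=h_z(F)+\log|z|$. This function is subharmonic and satisfies \eqref{growth}. By Lemma \ref{central}, $u=r\log|z|+O(1)$ near $0$ on the sheet of the given germ.

{\em Case} (I). Let the disc $|z|\leq\rho_0<1$ meet $\A$ only at $0$. The maximum principle gives $u\leq T-r\log2$ for $|z|\leq\rho_0/2$ on this sheet. Take a relatively compact domain in $\widetilde X$ that contains a small disc in that region, the path from it to the circle $|t|=\rho_1$, and this circle traversed $p$ times. By \eqref{growth} and the two-constants theorem, $u\leq T+C_2-c_2r$ on the $p$-fold circle. The constants $C_2$ and $c_2>0$ depend only on $\A$, $p$ and the path. Since $u$ is a subharmonic function of $t^{1/p}$, we get $\mu_F\leq T+C_2-c_2r$. On the other hand $\Delta=O(\log r)$.

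{\em Case} (II). By \eqref{local}, $u$ is a subharmonic function of $\omega=\log t$ on the half-plane $|t|<R-1$. The points over $z=0$ are removable by \eqref{growth}. Any $d+1$ consecutive branches of $F$ satisfy a linear relation with constant coefficients, of which the first and the last are non-zero. Hence
\begin{equation}\label{rec}
u(\omega)\leq\max_{1\leq j\leq d}u(\omega\mp2\pi ij)
\end{equation}
for either choice of the sign.

Put $u_*(\omega)=r\log|1-e^{\omega/d}|$ and $U=u-u_*+\epsilon\re\omega$, with $\epsilon>0$. The function $U$ is subharmonic for $|\im\omega|<2\pi d$, including at $\omega=0$. It attains a maximum $U_0$ on the half-strip
\[
|\im\omega|\leq\pi d,\qquad|t|\leq R-2 .
\]
Let $\omega$ lie above this half-strip, at a distance less than $\pi$. Then the points $\omega-2\pi ij$, $1\leq j\leq d$, lie in it, and $u_*(\omega-2\pi ij)\leq u_*(\omega)$. By \eqref{rec}, $U(\omega)\leq U_0$. The same holds below the half-strip. So $U_0$ is also the maximum over a wider half-strip, and by the strong maximum principle it is attained where $|t|=R-2$.

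Letting $\epsilon\to0$ and then $t\to0$, we obtain
\[
\mu_F\leq T+\log R-r\log\bigl((R-2)^{1/d}-1\bigr).
\]
Since $r>d$, this bound for $\mu_F-T$ tends to $-\infty$ as $R\to\infty$, while $\Delta$ depends only on $r$.
\end{proof}

\section{From levels to critical exponents}\label{s:final}

\begin{lemma}\label{local-lemma}
Let $0\leq k\leq K$, put $\mu'=\max(\mu_F,\mu_{k+1},\dots,\mu_K)$, and assume that
\[
\mu'+\mu<2\mu_k .
\]
Then $k\geq1$, and statements {\rm a)--c)} of Theorem \ref{t1} hold for all approximants of large degree, with $K$ replaced by $k$ and $L$ by $\sum_{j\leq k}Q_j\theta^j$.
\end{lemma}
\begin{proof}
Put $\tau=\mu-\mu_k$ and $\tau'=\mu_k-\mu'$, so that $0\leq\tau<\tau'$. Write
\[
e^{-n\mu_k}\sum_{j\leq k}Q_j\theta^j=\sum_{j\leq k}P_j(t)\,\partial_t^j .
\]
Let $g=t^{-\gamma}a(t)$ be the term of \eqref{local} with exponent $\gamma$, and put
\[
H(t)=t^{\gamma+k}\sum_{j\leq k}P_j\,\partial_t^jg .
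\]
This function is holomorphic near $t=0$.

Consider the vector $(g,\theta g,\dots,\theta^Kg)$, followed by $0$ in the inhomogeneous case. It is a component of $F$ in the decomposition into eigenvectors of the local monodromy. So it is a linear combination of the local branches of $F$. Since $h_*$ is invariant under the local monodromy, its level is at most $\mu_F$. Its product with $Q$ is $Lg$.

Put $\rho=e^2n^{-2r}$. We apply Lemmas \ref{central} and \ref{upper}, formula \eqref{basic} and the maximum principle. With $\Lambda$ a suitable power of $\log n$, they give
\begin{equation}\label{bounds}
|P_k|\leq e^\Lambda,\qquad|P_j|\leq e^{n\tau+\Lambda},\qquad|H|\leq e^{-n\tau'+\Lambda}
\qquad\text{for }|t|\leq8\rho .
\end{equation}
By Proposition \ref{near} we may also assume that $|P_k|\geq e^{-\Lambda}$ at some point with $|t|\leq\rho$. If $k=0$, then $H=P_0a$ and these bounds are contradictory. So $k\geq1$.

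Let $t_1,\dots,t_M$ be the zeros of $P_k$ in $|t|\leq2\rho$, in order of increasing modulus. Jensen's formula gives $M\leq C\Lambda$. The quotient of $P_k$ by $\prod\bigl((t-t_i)/\rho\bigr)$ has no zeros in this disc. Its modulus is at most $e^\Lambda$, and it is at least $3^{-M}e^{-\Lambda}$ at some point with $|t|\leq\rho$. By Harnack's inequality,
\begin{equation}\label{product}
|P_k(t)|\geq e^{-C\Lambda}\prod_{i=1}^M|t-t_i|\qquad\text{for }|t|\leq\rho .
\end{equation}
Note that $\delta_n^M=e^{-o(n)}$.

a) Write $[\kappa]_j=\kappa(\kappa-1)\cdots(\kappa-j+1)$. Since $\gamma\notin\Z$, no $[-\gamma]_j$ vanishes. We have $H(0)=[-\gamma]_k\,a(0)P_k(0)$, so $|P_k(0)|\leq e^{-n\tau'+o(n)}$. By \eqref{product},
\[
\prod_{|t_i|<\delta_n}|t_i|\leq e^{-n\tau'+o(n)} .
\]
Hence $1\leq m\leq C\Lambda$ and $|t_1|^m\leq e^{-n\tau'+o(n)}$. In particular $|t_1|\leq\delta_n^2$ for large $n$.

b) We have
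\[
H'(0)=[-\gamma]_{k-1}\,a(0)\bigl((1-k-\gamma)P_k'(0)+P_{k-1}(0)\bigr)+O(|P_k(0)|).
\]
By \eqref{bounds} and Cauchy's estimates, the expression in parentheses is at most $e^{-n\tau'+o(n)}$ in modulus. Let $m=1$. Replacing the argument $0$ by $t_1$ changes this expression by at most $|t_1|e^{n\tau+o(n)}\leq e^{-n(\tau'-\tau)+o(n)}$. By \eqref{product}, $|P'_k(t_1)|\geq e^{-C\Lambda}(\delta_n/2)^M=e^{-o(n)}$. Therefore
\[
\Bigl|1-k+\frac{P_{k-1}(t_1)}{P_k'(t_1)}-\gamma\Bigr|\leq e^{-n(\tau'-\tau)+o(n)} .
\]
Since $Q_k(z_n)=0$, the quotient equals $Q_{k-1}(z_n)/(z_nQ_k'(z_n))$.

c) Let $t_w=1-w$. Up to a constant factor,
\[
I(\kappa)=\sum_{j\leq k}P_j(t_w)(t_w-t_1)^{-j}[\kappa]_j .
\]
Let $\|I\|$ be the largest modulus of the coefficients of the $[\kappa]_j$. A monic polynomial of degree $M$ has maximum at least $\delta_n^M$ on a circle of radius $\delta_n$. So \eqref{product} and the choice of $w$ give $\|I\|\geq e^{-o(n)}$. Since $|t_1|\leq\delta_n^2$, at the point $t_w$ we have
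\[
\partial_t^jg/g=[-\gamma]_j\,(t_w-t_1)^{-j}\bigl(1+O(\delta_n)\bigr).
\]
Hence
\[
|I(-\gamma)|\leq C\delta_n\|I\|+C\delta_n^{-k}|H(t_w)|\leq C'\delta_n\|I\| .
\]
On the other hand, some Taylor coefficient of $I$ at $-\gamma$, of order $j$ with $1\leq j\leq k$, has modulus at least $c\|I\|$. If $I$ has no root within a distance $\epsilon$ of $-\gamma$, then that coefficient is at most $\binom kj\epsilon^{-j}|I(-\gamma)|$. Thus $\epsilon\leq C\delta_n^{1/k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that there are non-degenerate approximants of arbitrarily large degree. Then $T_K\geq T-1$ by \eqref{norms}, and $\mu_K\geq T-1-\Delta$ by Lemma \ref{dip}. Since $\mu\leq T$, Lemma \ref{gain} gives
\[
\mu_F+\mu<2T-2\Delta-2\leq2\mu_K .
\]
We apply Lemma \ref{local-lemma} with $k=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemmas \ref{dip} and \ref{gain}, $\mu\geq T-\Delta>\mu_F$. The vectors $\ep_0,\dots,\ep_K$ and $F$ span $V$, so $\mu_j=\mu$ for some $j\leq K$. Let $k$ be the largest such $j$. Then $\mu'<\mu=\mu_k$, and Lemma \ref{local-lemma} applies. It remains to show that $\mu_K=\mu$ in the two special cases.

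a) The local branches of $F$ have level $\mu_F<\mu$, so it suffices to show that together with $\ep_K$ they span $V$. In the homogeneous case $d=K$, and the $K$ terms of \eqref{local} have a non-zero Wronskian. In the inhomogeneous case $d-1=K$. Then the $K$ singular terms have a non-zero Wronskian, and the last entry of $F$ is $1$. In both cases the assertion follows.

b) Write $Jg=(g,\theta g,\dots,\theta^Kg)$. By algebraic independence, for every $M\in GL_r(\C)$ there is an automorphism $\iota$ of $\K$ over $\C(z)$ with $\iota(Jg)=M^{-1}Jg$ for all $g$ in the span of the branches. It commutes with $\Gamma$. The semilinear bijection $v\mapsto M\iota(v)$ of $V$ fixes $F$ and commutes with $\Gamma$. By Proposition \ref{exist}, the induced isometry of $\B$ fixes $h$. Hence all non-zero constant vectors have the same level, and $\mu_K=\mu$.
\end{proof}

\end{document}
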